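\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,geometry,booktabs,array}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{assumption}{Assumption}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\calH}{\mathcal H}
\newcommand{\calM}{\mathcal M}
\newcommand{\sgn}{\operatorname{sgn}}
\renewcommand{\d}{{\rm d}}
\numberwithin{equation}{section}

\title{On the Identification of Finitely Many Heat Sources with an Unknown Radial Profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the heat equation in $\R^d$ with a source made of at most $N$ weighted translates of one radial profile, observed through time traces at finitely many points. For a known profile, a known diffusivity and positive strengths, Jin and Zhou proved that $dN+1$ is the sharp number of measurement points in affine general position. For $d=2$ and every $d\geq4$, we prove that the threshold is still $dN+1$ when the profile is completely unknown and the strengths have arbitrary signs and nonzero sum. The same data determine the diffusivity, unless the sensors and the sources lie on concentric spheres. Three collinear sensors already determine the profile and the diffusivity, whatever the number of sources. The proofs rest on a rigidity property of quadratic relations between sums of Bessel functions, which comes from a coefficient proportional to $(d-1)(d-3)$. An explicit example shows that dimension three is exceptional. There we prove that $12N^2$ points suffice for an unknown profile, and the sharp count remains open. Further examples show that the remaining hypotheses cannot be dropped.\\
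\textbf{Key words}: inverse source problem, unknown profile, unknown diffusivity, uniqueness, sharp threshold
\end{abstract}

\section{Introduction}\label{sec:intro}

Locating heat or pollution sources from a few sensors usually requires a calibrated model: one must know the shape of an individual source and the diffusivity of the medium. We ask how many additional sensors are needed when neither is known. Let $d\geq2$. A \emph{profile} is a nonzero real radial Schwartz function $\rho$ on $\R^d$. A \emph{configuration} is a measure $\mu=\sum_{a\in A}q_a\delta_a$, where $A\subset\R^d$ is finite and nonempty and the strengths $q_a$ are real and nonzero. For a diffusivity $\kappa>0$, the triple $(\mu,\rho,\kappa)$ defines the solution $u$ of
\begin{equation}\label{eq:heat}
\left\{
\begin{aligned}
\partial_tu-\kappa\Delta u&=\sum_{a\in A}q_a\rho(\cdot-a),&&\text{in }\R^d\times(0,\infty),\\
u(\cdot,0)&=0,&&\text{in }\R^d.
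\end{aligned}
\right.
\end{equation}
The data are the values $u(b,t)$, where $b$ runs over a finite nonempty set $B\subset\R^d$ and $t$ over a nonempty open interval $J\subset(0,\infty)$.

Jin and Zhou \cite[Theorem 2.1]{JZ} treated the case in which $\kappa$ and $\rho$ are known, $\int\rho\neq0$, and all strengths are positive. They proved that any $dN+1$ points in affine general position (AGP) identify every configuration with at most $N$ sources, and that $dN$ points may fail. Our question is: \emph{does this threshold survive when the profile, the diffusivity and the signs of the strengths are unknown?} An unknown profile adds a function of one variable to the unknowns, which is as much information as a whole time trace contains.

For every $d\neq3$ the answer is affirmative, apart from explicit symmetric exceptions. Theorem \ref{thm:main} shows that any $dN+1$ points in AGP determine the profile, the locations and the signed strengths, up to the unavoidable common factor, provided that the strengths have nonzero sum. No parametric form, sign, support or mass condition is imposed on the profile. Theorem \ref{thm:diffusivity} adds the diffusivity to the unknowns. Except for a single source equidistant from all sensors, the only ambiguity is then an inversion in a sphere containing the sensors. Theorem \ref{thm:calibration} shows that a design always determines the profile and the diffusivity if and only if it lies on no sphere. In dimension three, Theorem \ref{thm:three} gives a counterexample to these statements in their full form, together with a sufficient bound of $12N^2$ points. Theorem \ref{thm:necessity} shows that the other hypotheses are needed.

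The proof has an analytic step and a geometric step. In \cite{JZ}, one trace determines the weighted distances from the sensor to the sources. This fails for an unknown profile, because a trace only determines the product of $\widehat\rho$ with a sum of Bessel functions. We eliminate the profile between two sensors and obtain a quadratic relation between four such sums. Its asymptotics on the imaginary axis force a dichotomy when $d\neq3$: either the two profiles agree after normalization, or all sensors see the same weighted distances. In the second case, and also when the diffusivities differ, the sensors lie on a sphere. Squared distances are affine functions on a sphere. Hence every remaining ambiguity confines the sensors to $N$ hyperplanes, and the count $dN$ is unchanged.

Earlier uniqueness results for finitely many heat sources include \cite{EH,LYHT}. For point sources and known diffusivity, Yang and Deng \cite{YD} identify one source from two readings at each of $d+1$ sensors. Dalmasso, Cen and Kian \cite{DCK} recover a signed measure in the disc from flux data at two boundary points. Moradifam \cite{Mor} locates point sources of waves without knowing the wave speed, using data on a whole boundary. In blind deconvolution of spikes, the unknown profile is commonly assumed to lie in a known subspace of low dimension \cite{Chi}. The closest work is \cite{JZ}. From it we take the weighted distance measures, the covering of the sensors by hyperplanes, and the sharpness example. The covering argument is related to R\'enyi's theorem on projections \cite{Renyi}.

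Eliminating an unknown input between two channels is the cross-relation method of blind channel identification \cite{XLTK}, where one assumes that the channels have no common zeros. We need no assumption of this kind. For even $d$, our rigidity statement is related to Siegel's theorem on the algebraic independence of Bessel functions \cite{Siegel}; the proof below is elementary and also covers odd $d\geq5$. The factor $(d-1)(d-3)$ is familiar from the theory of undistorted spherical waves \cite{CH}. Finally, \cite{MPS,LS} show that few \emph{generic} projections determine a finite point set. Those results do not apply to every AGP design, and they do not involve an unknown profile; see Remark \ref{rem:design}.

Section \ref{sec:main} states the results. Section \ref{sec:direct} rewrites the data in the frequency variable, and Section \ref{sec:equivalence} proves the dichotomy. Section \ref{sec:bounds} proves the universal guarantees. Section \ref{sec:limits} treats dimension three and the counterexamples.

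\section{Main results and discussions}\label{sec:main}

We compare a triple $(\mu,\rho,\kappa)$ with a competing triple $(\mu',\rho',\kappa')$, whose locations, strengths and solution are denoted by $A'$, $q'$ and $u'$. They have \emph{the same traces on $B$} if $u=u'$ on $B\times J$. They are \emph{equivalent} if
\[
\kappa'=\kappa,\qquad \rho'=c\rho,\qquad \mu=c\mu'\qquad\text{for some }c\neq0.
\]
Equivalent triples define the same equation \eqref{eq:heat}. The following condition is imposed only on the first triple. It holds whenever the strengths are positive.

\begin{assumption}\label{ass:total}
The total strength $Q=\sum_{a\in A}q_a$ is nonzero.
\end{assumption}

\begin{definition}
The set $B$ is in \emph{affine general position} (AGP) if any $d+1$ or fewer of its points are affinely independent. The set $A$ is \emph{central} if it consists of one point, and this point has the same distance to all points of $B$.
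\end{definition}

\subsection{Universal guarantees}

The main result shows that an unknown profile costs no additional sensor.

\begin{theorem}\label{thm:main}
Let $d\geq2$, $d\neq3$, and $N\geq1$. For a known diffusivity, the sharp universal threshold for identifying an unknown profile together with at most $N$ signed sources of nonzero total strength is $dN+1$. In detail:
\begin{enumerate}
\item[{\rm(i)}] Let $B$ be in AGP with $|B|\geq dN+1$. Let $\mu$ satisfy Assumption \ref{ass:total} and $|A|\leq N$, and let $(\mu,\rho,\kappa)$ and $(\mu',\rho',\kappa)$ have the same traces on $B$. If $|A'|\leq N$, then the triples are equivalent. If $\mu$ and $\mu'$ are positive and $A$ is not central, then they are equivalent without any bound on $|A'|$.
\item[{\rm(ii)}] Some AGP set of $dN$ points fails to distinguish two $N$-source configurations, even with a known profile and unit strengths.
\end{enumerate}
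\end{theorem}

Part (ii) is \cite[Theorem 2.1(ii)]{JZ}, and the new statement is part (i).

An unknown diffusivity produces an additional ambiguity. Suppose that $B$ lies on the sphere with center $o$ and radius $R$, and that $A$ lies on the concentric sphere of radius $\lambda R$, where $\lambda>0$ and $\lambda\neq1$. The \emph{Kelvin image} of $(\mu,\rho,\kappa)$ is the triple
\begin{equation}\label{eq:kelvin}
\mu^*=\sum_{a\in A}q_a\delta_{a^*},\qquad \rho^*(x)=\rho(\lambda x),\qquad \kappa^*=\lambda^{-2}\kappa,
\qquad\text{where }a^*=o+\lambda^{-2}(a-o).
\end{equation}
The identity $|b-a|=\lambda|b-a^*|$, known from the method of images, shows that it has the same traces on $B$; see Lemma \ref{lem:spectral}.

\begin{theorem}\label{thm:diffusivity}
Let $d\geq2$, $d\neq3$, and let $B$ be in AGP with $|B|\geq dN+1$. Let $\mu$ satisfy Assumption \ref{ass:total}, with $|A|\leq N$ and $A$ not central. Suppose that $|A'|\leq N$, or that $\mu$ and $\mu'$ are positive. If $(\mu',\rho',\kappa')$ has the same traces on $B$ as $(\mu,\rho,\kappa)$, then one of the following holds:
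\begin{enumerate}
\item[{\rm(i)}] the two triples are equivalent;
\item[{\rm(ii)}] $A$ and $B$ lie on distinct concentric spheres, and $(\mu',\rho',\kappa')$ is equivalent to the Kelvin image \eqref{eq:kelvin}.
\end{enumerate}
\end{theorem}

If $B$ lies on no sphere, then $A$ cannot be central and case (ii) cannot occur, so the whole triple is identified. For the profile and the diffusivity alone, this condition on $B$ is exactly what is needed. We write
\[
\nu_b(\mu)=\sum_{a\in A}q_a\delta_{|b-a|}
\]
for the weighted distance measure of $\mu$ at $b$.

\begin{theorem}\label{thm:calibration}
Let $d\geq2$ and $d\neq3$. The following are equivalent:
\begin{enumerate}
\item[{\rm(i)}] $B$ is not contained in a sphere.
\item[{\rm(ii)}] Whenever two triples have the same traces on $B$ and the first satisfies Assumption \ref{ass:total}, there is $c\neq0$ such that $\kappa'=\kappa$, $\rho'=c\rho$, and $\nu_b(\mu)=c\,\nu_b(\mu')$ for all $b\in B$.
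\end{enumerate}
In particular, any three distinct collinear points satisfy {\rm(ii)}, and no two points do.
\end{theorem}

Theorem \ref{thm:calibration} needs no bound on the number of sources. For a design on no sphere, it reduces the problem to the geometric problem of \cite{JZ}.

\subsection{Dimension three and the role of the hypotheses}

\begin{theorem}\label{thm:three}
Let $d=3$.
\begin{enumerate}
\item[{\rm(i)}] There is an AGP set of five points, lying on no sphere, on which one positive source and three positive sources have the same traces. The two diffusivities are equal and the two profiles are not proportional.
\item[{\rm(ii)}] Let $B$ be in AGP, let $\mu$ satisfy Assumption \ref{ass:total}, and let $|A|,|A'|\leq N$. If $(\mu,\rho,\kappa)$ and $(\mu',\rho',\kappa)$ have the same traces on $B$ and $|B|\geq12N^2$, then they are equivalent.
\item[{\rm(iii)}] In {\rm(ii)}, the sharp count $|B|\geq3N+1$ suffices if $\widehat{\rho'}(\xi)/\widehat\rho(\xi)$ is defined for large $|\xi|$ and has a limit in $[-\infty,\infty]$ as $|\xi|\to\infty$.
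\end{enumerate}
\end{theorem}

By part (i), the last assertion of Theorem \ref{thm:main}(i) is false for $d=3$, and so are Theorems \ref{thm:diffusivity} and \ref{thm:calibration}. Part (iii) covers, for example, Gaussians of unknown width. For arbitrary profiles and $|A|,|A'|\leq N$, we only know that the threshold in $\R^3$ lies between $3N+1$ and $12N^2$.

\begin{theorem}\label{thm:necessity}
Let $d\geq2$ and $\kappa=\kappa'=1$.
\begin{enumerate}
\item[{\rm(i)}] There are two inequivalent triples, each with two sources of total strength zero, that have the same traces on an AGP set of $3d$ points.
\item[{\rm(ii)}] For every $N\geq2$, there are two distinct source terms with nonzero integral, each a sum of at most $N$ translates of possibly different profiles, that have the same traces on an AGP set of $d(2N-1)$ points.
\item[{\rm(iii)}] For suitable profiles, one central source and $d+1$ positive sources have the same traces on an AGP set of $d+1$ points.
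\item[{\rm(iv)}] For every set $B$ of $m$ points, there are two disjoint sets of $(m+1)!/2$ unit sources that have the same traces on $B$ for every common profile.
\end{enumerate}
\end{theorem}

Thus Theorem \ref{thm:main} needs a nonzero total strength, a profile common to all sources, and the exception for central sets. Adding the difference of the two configurations in (iv) to $\mu$ does not change its traces. Hence a signed competitor must have bounded size, whatever the design.

\begin{remark}\label{rem:design}
Jin and Zhou note that a well-chosen design may need fewer than $dN+1$ points. By Theorem \ref{thm:necessity}(iv), every design that identifies all sets of at most $N$ unit sources has at least $(1-o(1))\log N/\log\log N$ points, even for a known profile. Conversely, $|b-a|^2-|b|^2=(-2b,1)\cdot(a,|a|^2)$ is a linear projection in $\R^{d+1}$. Lester and S{\o}rensen \cite{LS} show that almost every list of $O(d\log N\log\log N)$ such projections determines all $N$-point sets. For fixed $d$, a known profile and unit strengths, the best design therefore has $(\log N)^{1+o(1)}$ points.
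\end{remark}

Table \ref{tab:summary} collects the guarantees.

\begin{table}[htbp]
\centering\small
\caption{Identification guarantees. The first four rows concern every AGP design and at most $N$ sources in each configuration. Signed strengths have nonzero sum.}
\label{tab:summary}
\begin{tabular}{@{}l c c >{\raggedright\arraybackslash}p{0.47\linewidth}@{}}
\toprule
\textbf{Result}&\textbf{Sensors}&\textbf{Dimension}&\textbf{What is identified}\\
\midrule
\cite[Theorem 2.1]{JZ}&$dN+1$&$d\geq2$&Positive configuration\\
Theorem \ref{thm:main}&$dN+1$&$d\neq3$&Signed configuration and profile\\
Theorem \ref{thm:diffusivity}&$dN+1$&$d\neq3$&Signed configuration, profile and diffusivity, if $B$ lies on no sphere\\
Theorem \ref{thm:three}&$12N^2$&$d=3$&Signed configuration and profile\\
Theorem \ref{thm:calibration}&$3$ collinear&$d\neq3$&Profile and diffusivity, for any number of sources\\
\bottomrule
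\end{tabular}
\end{table}

\section{Preliminaries on the direct problem}\label{sec:direct}

The Fourier transform $\widehat\rho(\xi)=\int e^{-ix\cdot\xi}\rho(x)\,\d x$ of a profile is real and radial. We write $\widehat\rho(k)$ for its value at $|\xi|=k$. Let
\[
j(s)=\frac1{|S^{d-1}|}\int_{S^{d-1}}e^{is\theta_1}\,\d\theta.
\]
This is an even entire function of exponential type, real and bounded on $\R$, with $j(0)=1$. For $d=3$ it equals $\sin s/s$. Let $\calM$ be the space of finitely supported real measures on $[0,\infty)$. For $\nu\in\calM$, define the entire function
\[
\calH\nu(k)=\int j(kr)\,\nu(\d r).
\]

The solution of \eqref{eq:heat} is $u(\cdot,t)=\int_0^te^{\kappa s\Delta}(\rho*\mu)\,\d s$. Fourier inversion in polar coordinates gives
\begin{equation}\label{eq:representation}
\partial_tu(b,t)=\frac{|S^{d-1}|}{(2\pi)^d}\int_0^\infty e^{-\kappa tk^2}\,\widehat\rho(k)\sum_{a\in A}q_a\,j(k|b-a|)\,k^{d-1}\,\d k.
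\end{equation}
To compare two triples, we rescale the second one. From now on,
\begin{equation}\label{eq:notation}
\lambda=\sqrt{\kappa/\kappa'},\qquad \sigma(x)=\rho'(x/\lambda),\qquad
\nu_b=\nu_b(\mu),\qquad \nu_b'=\sum_{a'\in A'}q'_{a'}\delta_{\lambda|b-a'|}.
\end{equation}
If $\kappa=\kappa'$, then $\sigma=\rho'$ and $\nu'_b=\nu_b(\mu')$.

\begin{lemma}\label{lem:spectral}
Two triples have the same trace at $b$ if and only if
\begin{equation}\label{eq:spectral}
\widehat\rho(k)\,\calH\nu_b(k)=\widehat\sigma(k)\,\calH\nu'_b(k),\qquad k\geq0.
\end{equation}
\end{lemma}

\begin{proof}
Let $D(k)$ be the difference of the two sides of \eqref{eq:spectral}. It is continuous and rapidly decreasing. In formula \eqref{eq:representation} for $u'$, replace $k$ by $\lambda k$, and use $\kappa'\lambda^2=\kappa$ and $\widehat\sigma(k)=\lambda^d\widehat{\rho'}(\lambda k)$. We obtain
\[
\partial_t(u-u')(b,t)=\frac{|S^{d-1}|}{(2\pi)^d}\int_0^\infty e^{-\kappa tk^2}D(k)k^{d-1}\,\d k.
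\]
If $D=0$, the traces agree, because both vanish at $t=0$. Conversely, the integral is holomorphic for $\Re t>0$. If it vanishes on $J$, it vanishes identically. It is a Laplace transform in the variable $\kappa k^2$, so $D=0$.
\end{proof}

For the Kelvin image \eqref{eq:kelvin} we have $\sigma=\rho$ and $\nu'_b=\nu_b$ for all $b\in B$. It therefore has the same traces as $(\mu,\rho,\kappa)$.

For nonzero $\nu\in\calM$, let $r(\nu)$ be the largest point of its support. This number governs the growth of $\calH\nu$ on the imaginary axis.

\begin{lemma}\label{lem:asymptotics}
Let $\nu\in\calM$ be nonzero and let $r=r(\nu)$. If $r=0$, then $\calH\nu$ is a nonzero constant. If $r>0$, there is a constant $C$ such that, as $\tau\to+\infty$,
\begin{equation}\label{eq:asymptotics}
\log|\calH\nu(i\tau)|=r\tau-\frac{d-1}2\log\tau+C-\frac{(d-1)(d-3)}{8r\tau}+O(\tau^{-2}).
\end{equation}
In particular, $\calH$ is injective on $\calM$.
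\end{lemma}

\begin{proof}
The case $r=0$ is clear. Put $\alpha=d/2-1$. Then $j(is)=\Gamma(\alpha+1)(2/s)^\alpha I_\alpha(s)$, where the modified Bessel function satisfies
\[
I_\alpha(s)=\frac{e^s}{\sqrt{2\pi s}}\Bigl(1-\frac{4\alpha^2-1}{8s}+O(s^{-2})\Bigr),\qquad s\to+\infty;
\]
see \cite[(10.32.2) and (10.40.1)]{NIST}. Here $4\alpha^2-1=(d-1)(d-3)$. The atoms of $\nu$ below $r$ contribute an exponentially small relative error. Taking logarithms gives \eqref{eq:asymptotics}.
\end{proof}

\section{The analytic--geometric equivalence}\label{sec:equivalence}

We now describe all solutions of \eqref{eq:spectral}. For two profiles $\rho$ and $\sigma$, consider the real vector space
\[
W=\{(\nu,\nu')\in\calM\times\calM:\ \widehat\rho\,\calH\nu=\widehat\sigma\,\calH\nu'\text{ on }[0,\infty)\}.
\]
The first lemma holds in every dimension.

\begin{lemma}\label{lem:W}
\begin{enumerate}
\item[{\rm(i)}] If $\sigma=c\rho$, then $W=\{(\nu,\nu'):\nu=c\nu'\}$.
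\item[{\rm(ii)}] If $\rho$ and $\sigma$ are not proportional, then the two components of every nonzero element of $W$ are linearly independent.
\item[{\rm(iii)}] If $(\nu_1,\nu_1'),(\nu_2,\nu_2')\in W$ and $c\in\R$, then
\begin{equation}\label{eq:cross}
\calH\nu_1\cdot\calH(\nu_2'-c\nu_2)=\calH\nu_2\cdot\calH(\nu_1'-c\nu_1)\qquad\text{on }\C.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
The function $\widehat\rho$ is nonzero on some interval. Hence an entire function $F$ with $\widehat\rho F=0$ on $[0,\infty)$ vanishes identically. Taking $F=\calH(\nu-c\nu')$ and using the injectivity of $\calH$ gives (i). Taking $F=\calH\nu_1\calH\nu_2'-\calH\nu_2\calH\nu_1'$ gives (iii), since the terms containing $c$ cancel.

For (ii), suppose that $(s\eta,t\eta)\in W$, with $s,t\in\R$ and $\eta\neq0$. Then $(s\widehat\rho-t\widehat\sigma)\calH\eta=0$. The zeros of $\calH\eta$ are isolated, so $s\rho=t\sigma$. Thus $s=t=0$.
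\end{proof}

The restriction on the dimension enters only through the next lemma.

\begin{lemma}\label{lem:rigidity}
Let $d\geq2$ and $d\neq3$. If $\eta_1,\ldots,\eta_4\in\calM$ are nonzero and $\calH\eta_1\calH\eta_2=\calH\eta_3\calH\eta_4$, then $r(\eta_1)=r(\eta_3)$ or $r(\eta_1)=r(\eta_4)$.
\end{lemma}

\begin{proof}
Put $r_l=r(\eta_l)$. Evaluate the identity at $i\tau$, take logarithms of absolute values, and apply Lemma \ref{lem:asymptotics}. The coefficients of $\tau$ give
\[
r_1+r_2=r_3+r_4.
\]
The coefficients of $\log\tau$ show that the pairs $(r_1,r_2)$ and $(r_3,r_4)$ contain equally many zeros. If they contain a zero, they agree up to order. Otherwise, since $(d-1)(d-3)\neq0$, the coefficients of $\tau^{-1}$ give
\[
\frac1{r_1}+\frac1{r_2}=\frac1{r_3}+\frac1{r_4}.
\]
The pairs then have the same sum and the same product, so they again agree up to order.
\end{proof}

\begin{proposition}\label{prop:dimension}
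Let $d\geq2$ and $d\neq3$. If $\rho$ and $\sigma$ are not proportional, then $\dim W\leq1$.
\end{proposition}

\begin{proof}
Suppose that $(\nu_1,\nu_1')$ and $(\nu_2,\nu_2')$ are linearly independent elements of $W$. By Lemma \ref{lem:W}(ii), every nontrivial combination of them has linearly independent components. In particular, its first component is nonzero.

If $r(\nu_2)=r(\nu_1)$, subtract a multiple of the first pair from the second so as to cancel the atom of $\nu_2$ at $r(\nu_1)$. We may thus assume that $r(\nu_2)\neq r(\nu_1)$. Next, choose $c\in\R$ such that $\nu_1'-c\nu_1$ has no atom at $r(\nu_1)$. All four measures in \eqref{eq:cross} are nonzero, and $r(\nu_1)$ differs from both $r(\nu_2)$ and $r(\nu_1'-c\nu_1)$. This contradicts Lemma \ref{lem:rigidity}.
\end{proof}

We obtain the counterpart of \cite[Theorem 4.1]{JZ} for unknown profiles.

\begin{theorem}\label{thm:equivalence}
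Let $d\geq2$, $d\neq3$, and let Assumption \ref{ass:total} hold. In the notation \eqref{eq:notation}, two triples have the same traces on $B$ if and only if one of the following holds:
\begin{enumerate}
\item[{\rm(a)}] there is $c\neq0$ such that $\sigma=c\rho$ and $\nu_b=c\nu_b'$ for all $b\in B$;
\item[{\rm(b)}] there is $(\nu,\nu')\in W$ with linearly independent components such that $\nu_b=\nu$ and $\nu'_b=\nu'$ for all $b\in B$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma \ref{lem:spectral}, the traces agree exactly when $(\nu_b,\nu_b')\in W$ for all $b\in B$. Each of (a) and (b) implies this. Conversely, suppose that the traces agree. If $\rho$ and $\sigma$ are proportional, Lemma \ref{lem:W}(i) gives (a). Otherwise, the pairs $(\nu_b,\nu_b')$ are multiples of one pair, by Proposition \ref{prop:dimension}. Every $\nu_b$ has total mass $Q\neq0$, so these pairs are equal and nonzero. Lemma \ref{lem:W}(ii) now gives (b).
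\end{proof}

\section{Universal bounds}\label{sec:bounds}

We analyze the alternatives (a) and (b) of Theorem \ref{thm:equivalence} geometrically. The lemmas of this section hold for every $d\geq2$, and Assumption \ref{ass:total} is in force.

\subsection{Tools for the upper bound}

The first lemma is the covering argument of \cite[Lemma 5.1]{JZ}, stated for arbitrary affine functions and signed coefficients.

\begin{lemma}\label{lem:cover}
Let $B$ be in AGP with $|B|\geq dN+1$. Let $\ell_1,\ldots,\ell_n$ be distinct affine functions on $\R^d$, and let $p_1,\ldots,p_n\in\R$ satisfy
\[
\sum_{l=1}^np_l\,\delta_{\ell_l(b)}=0,\qquad b\in B.
\]
If at most $N$ of the $p_l$ are positive, or if $n\leq2N$, then all $p_l$ vanish.
\end{lemma}

\begin{proof}
If $n\leq2N$, then at most $N$ coefficients are positive, after changing all signs if necessary. It thus suffices to treat the first case. The coefficients sum to zero, so if they do not all vanish, we may assume $p_1<0$. For each $b\in B$, this negative mass must be cancelled: there is $l$ with $p_l>0$ and $\ell_l(b)=\ell_1(b)$. Each set $\{\ell_l=\ell_1\}$ is a hyperplane or is empty, and contains at most $d$ points of $B$. Hence $|B|\leq dN$, a contradiction.
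\end{proof}

\begin{lemma}\label{lem:sphere}
If {\rm(b)} holds, or if {\rm(a)} holds with $\lambda\neq1$, then $B$ lies on a sphere.
\end{lemma}

\begin{proof}
We compare second moments. In case (b), the polynomial $\sum_aq_a|x-a|^2$ is constant on $B$, and its quadratic part is $Q|x|^2$. In case (a), the total masses give $c\sum_{a'}q'_{a'}=Q$. The polynomial
\[
\sum_{a\in A}q_a|x-a|^2-c\lambda^2\sum_{a'\in A'}q'_{a'}|x-a'|^2
\]
vanishes on $B$, and its quadratic part is $Q(1-\lambda^2)|x|^2$. In both cases the quadratic part is a nonzero multiple of $|x|^2$. Completing the square proves the assertion.
\end{proof}

\begin{lemma}\label{lem:caseA}
Let $B$ be in AGP with $|B|\geq dN+1$, and let $|A|\leq N$. Suppose that $|A'|\leq N$, or that $\mu$ and $\mu'$ are positive. Assume that {\rm(a)} holds. If $\lambda=1$, the triples are equivalent. If $\lambda\neq1$, then case {\rm(ii)} of Theorem \ref{thm:diffusivity} holds.
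\end{lemma}

\begin{proof}
Replacing $(\mu',\rho')$ by $(c\mu',\rho'/c)$, we may assume $c=1$. If both configurations are positive, comparison of total masses gives $c>0$, so this replacement preserves positivity.

Let $\lambda=1$. For $a\in A\cup A'$, the affine functions $|x-a|^2-|x|^2$ are distinct. Give them the coefficients $\mu(\{a\})-\mu'(\{a\})$. Since $\nu_b=\nu_b'$, the identity in Lemma \ref{lem:cover} holds. If $|A'|\leq N$, there are at most $2N$ functions. If $\mu'$ is positive, only points of $A$ can have positive coefficients. In both cases Lemma \ref{lem:cover} gives $\mu=\mu'$. Also $\rho'=\sigma=\rho$.

Let $\lambda\neq1$. By Lemma \ref{lem:sphere} and a translation, we may assume $B\subset\{|x|=R\}$ with $R>0$. Put
\begin{equation}\label{eq:ell}
\ell_a(x)=R^2+|a|^2-2a\cdot x,
\end{equation}
so that $\ell_a(b)=|b-a|^2$ on $B$. The identity $\nu_b=\nu'_b$ becomes
\[
\sum_{a\in A}q_a\delta_{\ell_a(b)}-\sum_{a'\in A'}q'_{a'}\delta_{\lambda^2\ell_{a'}(b)}=0,\qquad b\in B.
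\]
Collect equal affine functions and apply Lemma \ref{lem:cover} as before. Since $a\mapsto\ell_a$ is injective, we obtain a bijection $a\mapsto a'$ from $A$ to $A'$ with $q_a=q'_{a'}$ and $\ell_a=\lambda^2\ell_{a'}$. The linear terms give $a'=\lambda^{-2}a$. The constant terms give
\[
R^2+|a|^2=\lambda^2R^2+\lambda^{-2}|a|^2,
\]
and hence $|a|=\lambda R$. Finally, $\sigma=\rho$ means that $\rho'(x)=\rho(\lambda x)$, and $\kappa'=\lambda^{-2}\kappa$ by definition. This is \eqref{eq:kelvin}.
\end{proof}

Alternative (b) has no counterpart for a known profile, but it leads to the same count.

\begin{lemma}\label{lem:caseB}
Let $B$ be in AGP with $|B|\geq dN+1$, and let $|A|\leq N$. If {\rm(b)} holds, then $A$ is central. If in addition $\lambda=1$, then $|A'|>N$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:sphere}, we may again assume $B\subset\{|x|=R\}$ and use \eqref{eq:ell}. Suppose that the common measure $\nu$ has an atom at some $r\neq R$. Then every $b\in B$ is at distance $r$ from a point of $A$, so
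\[
B\subset\bigcup_{a\in A}\{\ell_a=r^2\}.
\]
The set $\{\ell_a=r^2\}$ is a hyperplane for $a\neq0$ and is empty for $a=0$. Thus $|B|\leq dN$, which is false. Therefore $\nu=Q\delta_R$, and $\mu$ has the same distance measures on $B$ as $Q\delta_0$. Lemma \ref{lem:cover}, applied to the at most $N+1\leq2N$ functions $\ell_a$ with $a\in A\cup\{0\}$, gives $\mu=Q\delta_0$. Hence $A$ is central.

If $\lambda=1$ and $|A'|\leq N$, the same covering shows that $\nu'$ is also a multiple of $\delta_R$. This contradicts the linear independence of $\nu$ and $\nu'$.
\end{proof}

\subsection{Proof of Theorems \ref{thm:main}, \ref{thm:diffusivity} and \ref{thm:calibration}}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Here $\lambda=1$. In both assertions of part (i), either $|A'|\leq N$ or $A$ is not central, so Lemma \ref{lem:caseB} excludes (b). By Theorem \ref{thm:equivalence}, alternative (a) holds, and Lemma \ref{lem:caseA} shows that the triples are equivalent.

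For part (ii), fix a profile with nonzero integral. By \cite[Theorem 2.1(ii)]{JZ}, there are two distinct sets of $N$ unit sources and an AGP set of $dN$ points on which their traces agree for all $t>0$. That result is stated for $\kappa=1$, and a rescaling of time gives every $\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:diffusivity}]
Since $A$ is not central, Lemma \ref{lem:caseB} excludes (b). Theorem \ref{thm:equivalence} and Lemma \ref{lem:caseA} give the two stated possibilities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:calibration}]
If $B$ lies on no sphere, then Theorem \ref{thm:equivalence} and Lemma \ref{lem:sphere} leave only alternative (a) with $\lambda=1$. This is (ii). If $B$ lies on a sphere, take one source that is neither on this sphere nor at its center. Its Kelvin image has the same traces and a different diffusivity, so (ii) fails. Finally, any two points lie on a sphere, and three distinct collinear points do not.
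\end{proof}

\begin{remark}
If $\rho'=\rho$ and $\kappa'=\kappa$, then (a) follows from Lemmas \ref{lem:spectral} and \ref{lem:W}(i) in every dimension. Lemma \ref{lem:caseA} therefore recovers \cite[Theorem 2.1(i)]{JZ}, including $d=3$ and central sets, without the hypothesis $\int\rho\neq0$.
\end{remark}

\section{Dimension three and counterexamples}\label{sec:limits}

We shall construct profiles as follows. Let $\mathcal E$ be the ring of even entire functions of exponential type that are real on $\R$. It contains $\calH\nu$ for every $\nu\in\calM$. If $G\in\mathcal E$ is nonzero, then $G(|\xi|)$ is smooth and its derivatives grow at most exponentially. Hence $e^{-k^2}G(k)$ is the Fourier transform of a profile.

\begin{proof}[Proof of Theorem \ref{thm:three}]
(i) Let $v_1,v_2,v_3\in\R^2$ be unit vectors with mutual inner products $-\frac12$. Set
\[
x_l=(2\sqrt2\,v_l,0),\qquad b_l=(\sqrt2\,v_l,\sqrt2),\qquad b_\pm=(0,0,\pm1),
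\]
and let $B=\{b_+,b_-,b_1,b_2,b_3\}$. The plane through $b_1,b_2,b_3$ contains neither $b_+$ nor $b_-$, and a plane through $b_+$ and $b_-$ contains at most one $b_l$. So $B$ is in AGP. A sphere through $b_1,b_2,b_3$ has its center on the vertical axis. If it also contains $b_\pm$, it is the unit sphere. But $|b_l|=2$, so $B$ lies on no sphere.

Take $\mu=\delta_0$ and $\mu'=\frac13(\delta_{x_1}+\delta_{x_2}+\delta_{x_3})$. Their distance measures are
\[
\begin{array}{c|c|c}
b&\nu_b&\nu_b'\\ \hline
b_\pm&\delta_1&\delta_3\\
b_1,b_2,b_3&\delta_2&\frac13\delta_2+\frac23\delta_4
\end{array}
\]
With $\Phi(k)=\frac13(1+2\cos2k)$, we have
\[
\Phi(k)\frac{\sin k}{k}=\frac{\sin3k}{3k},\qquad
\Phi(k)\frac{\sin2k}{2k}=\frac13\,\frac{\sin2k}{2k}+\frac23\,\frac{\sin4k}{4k}.
\]
Thus \eqref{eq:spectral} holds on $B$ for $\widehat\rho(k)=e^{-k^2}\Phi(k)$ and $\widehat{\rho'}(k)=e^{-k^2}$.

In parts (ii) and (iii), we have $|B|\geq3N+1$. If the profiles are proportional, Lemmas \ref{lem:W}(i) and \ref{lem:caseA} give the conclusion. We therefore suppose that they are not proportional and derive a contradiction. Since $Q\neq0$, Lemma \ref{lem:W}(ii) shows that $\nu_b$ and $\nu_b'$ are linearly independent for every $b\in B$. Put $S=A\cup A'$.

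(ii) Let $B_0$ be the set of points of $B$ whose distances to the points of $S$ are positive and pairwise distinct. Every other point of $B$ lies in $S$ or on one of at most $N(2N-1)$ bisector planes. Hence
\[
|B\setminus B_0|\leq2N+3N(2N-1),
\]
and $B_0$ is nonempty. Fix $b_0\in B_0$, and choose $c$ such that $\nu'_{b_0}-c\nu_{b_0}$ has no atom at $r(\nu_{b_0})$. Write $\mu'-c\mu=\sum_{x\in T}p_x\delta_x$, with $T\subset S$ and all $p_x\neq0$. The set $T$ is nonempty by linear independence.

For $b\in B_0$, let $a\in A$ and $x\in T$ be the points farthest from $b$. Since $j(is)=\sinh s/s$,
\[
\frac{\calH(\nu_b'-c\nu_b)(i\tau)}{\calH\nu_b(i\tau)}\sim\frac{p_x|b-a|}{q_a|b-x|}\,e^{\tau(|b-x|-|b-a|)},\qquad\tau\to+\infty.
\]
By \eqref{eq:cross}, the left side does not depend on $b$. So there are constants $h$ and $\gamma\neq0$ with
\[
|b-x|-|b-a|=h,\qquad \frac{p_x|b-a|}{q_a|b-x|}=\gamma,\qquad b\in B_0.
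\]
The choice of $c$ gives $h\neq0$, and hence $x\neq a$. Moreover, $1+h/|b-a|=p_x/(\gamma q_a)$. Thus the pair $(a,x)$ determines both $|b-a|$ and $|b-x|$, and confines $b$ to a plane. There are at most $N(2N-1)$ such pairs, so $|B_0|\leq3N(2N-1)$. Altogether $|B|\leq12N^2-4N$, a contradiction.

(iii) Choose $b\in B\setminus S$. The functions $F(k)=k\,\calH\nu_b(k)$ and $F_*(k)=k\,\calH\nu'_b(k)$ are linearly independent finite sums of sines. They are bounded, and $F=(\widehat{\rho'}/\widehat\rho)F_*$ for large $k$. If the quotient has a finite limit $L$, then $F-LF_*\to0$. If its limit is infinite, then $F_*\to0$. A finite sum of sines that tends to zero has mean square zero, and so vanishes identically. Both cases contradict linear independence. The count is sharp by \cite[Theorem 2.1(ii)]{JZ}.
\end{proof}

The remaining examples use sensors on parallel sections of a sphere. The selection follows the method of \cite[Lemma 5.2]{JZ}.

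\begin{lemma}\label{lem:sections}
Let $z_1,\ldots,z_L\in(-1,1)$ be distinct. There is an AGP set consisting of $d$ points on each of the sets $\Sigma_l=\{x\in\R^d:|x|=1,\ x\cdot e_1=z_l\}$.
\end{lemma}

\begin{proof}
For $d=2$, take the union of the $\Sigma_l$, since no three points of a circle are collinear. For $d\geq3$, choose the points one at a time, avoiding the affine hulls of all sets of at most $d$ earlier points. Suppose that fewer than $d$ points have been chosen on $\Sigma_l$. Then none of these hulls is the hyperplane $\{x\cdot e_1=z_l\}$, so each meets $\Sigma_l$ in a set of surface measure zero. A further point of $\Sigma_l$ can therefore be chosen.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:necessity}]
(i) Take $B$ from Lemma \ref{lem:sections} with heights $-\frac12,0,\frac12$. Let $\mu=\delta_{e_1}-\delta_{-e_1}$ and $\mu'=\delta_{2e_1}-\delta_{-2e_1}$. There are nonzero $\nu,\nu'\in\calM$ such that
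\[
\nu_b=\sgn(b\cdot e_1)\,\nu,\qquad\nu_b'=\sgn(b\cdot e_1)\,\nu',\qquad b\in B.
\]
Then \eqref{eq:spectral} holds for $\widehat\rho=e^{-k^2}\calH\nu'$ and $\widehat{\rho'}=e^{-k^2}\calH\nu$.

(ii) Take $B$ from Lemma \ref{lem:sections} with $L=2N-1$. For $1\leq n\leq2N$, the distance $r_{ln}=|b-ne_1|$ is the same for all $b\in\Sigma_l$. The system
\[
\sum_{n=1}^{2N}G_n(k)\,j(kr_{ln})=0,\qquad 1\leq l\leq2N-1,
\]
has more unknowns than equations, and so has a nonzero solution in the integral domain $\mathcal E$. After division by a power of $k^2$, we may assume that the numbers $G_n(0)$ are not all zero. Their sum is zero, so they are not all equal. Hence $\sum_{n\in I}G_n(0)\neq0$ for some set $I$ of $N$ indices.

Define $\widehat{\rho_n}=e^{-k^2}G_n$ and
\[
f=\sum_{n\in I}\rho_n(\cdot-ne_1),\qquad f'=-\sum_{n\notin I}\rho_n(\cdot-ne_1).
\]
These source terms have the same nonzero integral. By \eqref{eq:representation} and linearity, they have the same traces on $B$. On the sphere $|\xi|=k$, the Fourier transform of $f-f'$ is $e^{-k^2}\sum_nG_n(k)e^{-in\xi_1}$, where $\xi_1$ ranges over $[-k,k]$. This does not vanish identically for small $k>0$. Thus $f\neq f'$.

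(iii) Let $B$ be the vertex set of a regular simplex centered at the origin. Take $\mu=\delta_0$ and $\mu'=\sum_{x\in B}\delta_x$. By symmetry, $\nu_b=\nu$ and $\nu_b'=\nu'$ do not depend on $b\in B$. Choose the profiles as in (i).

(iv) We use a rotational analogue of the parallelepiped construction of discrete tomography \cite{MPS}. Let $B=\{b_1,\ldots,b_m\}$. Choose a two-dimensional plane on which the orthogonal projections $\beta_1,\ldots,\beta_m$ of these points are distinct, and identify it with $\C$. For $z$ in this plane, $|z-b_l|$ is determined by $|z-\beta_l|$.

Let $\zeta_0,\ldots,\zeta_m$ be complex numbers of modulus one, and let $w\in\C$. For each permutation $\pi$ of $\{0,\ldots,m\}$, put
\[
s_\pi=\sum_{l=1}^m\zeta_{\pi(l)}\beta_l,\qquad z_\pi=\zeta_{\pi(0)}^{-1}(w-s_\pi).
\]
If $\pi\neq\pi'$ and $\pi(0)=\pi'(0)$, then $s_\pi-s_{\pi'}$ is a nonzero linear form in $\zeta_0,\ldots,\zeta_m$. For almost every choice of these numbers, they are distinct and none of these forms vanishes. Fix such a choice. The points $z_\pi$ are then pairwise distinct for all but finitely many $w$; fix such a $w$. We have
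\[
|z_\pi-\beta_l|=\Bigl|w-(\zeta_{\pi(0)}+\zeta_{\pi(l)})\beta_l-\sum_{1\leq n\leq m,\ n\neq l}\zeta_{\pi(n)}\beta_n\Bigr|.
\]
Exchanging $\pi(0)$ and $\pi(l)$ leaves this distance unchanged and reverses the parity of $\pi$. Hence the sets $\{z_\pi:\pi\text{ even}\}$ and $\{z_\pi:\pi\text{ odd}\}$, with unit strengths, have the same distance measure at every $b_l$. Lemma \ref{lem:spectral} completes the proof.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

For $d=2$ and $d\geq4$, the sharp threshold $dN+1$ of \cite{JZ} requires neither a known profile nor positive strengths. It does not require a known diffusivity either, provided that the sensors lie on no sphere. A common profile and a nonzero total strength are necessary for this count. In dimension three, the coefficient on which the argument depends vanishes, and one source can imitate three. We have not determined whether $3N+1$ points suffice there for arbitrary unknown profiles when both configurations have at most $N$ sources; our bound is $12N^2$. The threshold for sources with individually unknown profiles also remains open. It is at least $d(2N-1)+1$.

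\end{document}
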